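\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}_{\delta_x}}
\newcommand{\Px}{\mathbb{P}_{\delta_x}}
\newcommand{\MB}{\mathscr{B}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\title{A short proof of the survival estimate and Yaglom limit\\
for critical trait-structured birth and death processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collet, M\'el\'eard and San Mart\'in proved that a critical
trait-structured birth and death process survives up to time $t$ with
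probability $\Theta_0(x)/(Bt)+O(t^{-2}\log t)$, uniformly in the initial
trait $x$, and that it has an exponential Yaglom limit. Their death rate
may be unbounded and their birth rate may have compact support. We give a
short and elementary proof of these results, under a subset of their
hypotheses. The monotonicity in time of the survival probability yields a
Nash-type inequality, which gives the decay $1/t$ at once. The sharp
estimate then comes from a linear differential equation, and the Yaglom
limit from the semigroup property.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(X_t)$ be a right-continuous Markov process on $\RR$, and let $b,d$
be nonnegative functions. We study a population whose individuals carry
traits moving as independent copies of $X$. While its trait is $x$, an
individual dies at rate $d(x)$, and at rate $b(x)$ it produces one child
of trait $x$. If $\mathcal V_t$ is the set of living individuals and
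$X^i_t$ are their traits, the state and the size of the population are
\[
Z_t=\sum_{i\in\mathcal V_t}\delta_{X^i_t},\qquad N_t=\langle Z_t,1\rangle .
\]
The first moments are given by the classical many-to-one formula
\begin{equation}\label{FK}
\Ex\langle Z_t,f\rangle=P_tf(x):=
\EE_x\Big(e^{\int_0^t(b-d)(X_s)\,ds}f(X_t)\Big).
\end{equation}

Collet, M\'el\'eard and San Mart\'in \cite{CMS} describe the long time
behaviour of $Z$ when $(P_t)$ has a spectral gap. Their central result
concerns the critical case, in which $P_t$ has an invariant function
$\Theta_0$ and an invariant measure $\mu_0$. It consists of a uniform
estimate for the survival probability
\[
u_t(x)=\Px(N_t>0)
\]
and a Yaglom limit \cite[Theorems 3.5 and 3.6]{CMS}. Our purpose is to
give a simpler proof of these two theorems in full. We do not revisit the
subcritical and supercritical cases.

For Galton--Watson processes such results go back to Kolmogorov and
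Yaglom (see \cite{AN}). Spatial versions can be found in
\cite{AH,Powell,HHKW,HKMPR,CKM}. A common route goes through the average
$r(t)=\mu_0(u_t)$, which in our model satisfies $r'=-\mu_0(bu_t^2)$. The
difficulty is to compare the right hand side with $-r^2$. In
\cite{HHKW,HKMPR} this is provided by a hypothesis, which here would read
\begin{equation}\label{coercive}
\mu_0(bg^2)\ge c\,\mu_0(g)^2\qquad\text{for all bounded }g\ge0 .
\end{equation}
It fails as soon as $b$ vanishes on an interval. The article \cite{CKM}
uses a spine decomposition instead. These three articles also assume
almost sure extinction, a bounded branching rate and uniform convergence
of the ratio $P_tg/\Theta_0$. None of this is assumed in \cite{CMS}. There,
one first shows that $u_t\to0$ uniformly, by means of the continuity of
$u_t$, analytic perturbation theory for an auxiliary semigroup, an
equation for the limit and Dini's theorem. A second moment lower bound and
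a trapping region for the pair $(r,u_t-r\Theta_0)$ then give the rate.
Finally, the Yaglom limit is deduced from the asymptotics of all moments.

Our main observation is that \emph{inequality \eqref{coercive} holds
automatically for $g=u_t$, because $u_t$ decreases in time}
(Proposition~\ref{pro:nash}). Its proof takes a few lines and needs no
prior knowledge that $u_t\to0$. It replaces both the qualitative analysis
and the trapping region. Next, $1/r$ solves a linear equation with an
integrable coefficient, so that no lower bound on $r$ is needed. Lastly,
the Yaglom limit follows from the survival estimate without any moment
asymptotics.

The remaining ingredients are known, and we prove them for completeness.
The integral equation \eqref{eq:S}, the moment recursion \eqref{eq:rec}
and the splitting $u_t=r\Theta_0+\Psi_t$ are those of \cite{CMS}. The
change of potential leading to \eqref{eq:S} is standard
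\cite[Proposition 2.9]{Li}. Optimizing over an auxiliary parameter to
close a differential inequality is in the spirit of Nash \cite{Nash}.
Comparing the argument of a generating function with an extinction
probability at another time, as in Section~\ref{sec:yaglom}, is a
classical device for Galton--Watson processes (see for instance
\cite{Slack}).

\medskip
\noindent{\bf Notation.} We write $\MB$ for the bounded Borel functions on
$\RR$, $\|\cdot\|$ for the supremum norm and $\mu(f)=\int f\,d\mu$. The
space $M_F(\RR)$ of finite measures carries the weak topology. The letters
$C,c$ denote positive finite constants, independent of $t$ and $x$, which
may change from line to line. For functions of $x$, the symbols $O$ and
$o$ refer to the supremum norm.

\subsection{Hypotheses}

We keep the labels of \cite{CMS}, specialized to the critical case.

\medskip
\noindent{\bf Assumption (HV).} The rates $b$ and $d$ are continuous,
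nonnegative and not identically zero, and $b\le b^*<\infty$.

\medskip
\noindent{\bf Assumptions (HP).}
\begin{enumerate}[HP1)]
\item There is a bounded continuous function $\Theta_0>0$ with
$P_t\Theta_0=\Theta_0$ for all $t\ge0$.
\item There are a finite positive measure $\mu_0$, which charges all
nonempty open sets and satisfies $\mu_0(\Theta_0)=1$, and constants
$H,\lambda_1>0$ such that, with $\Pi g=\mu_0(g)\Theta_0$,
\begin{equation}\label{gap}
\|P_tg-\Pi g\|\le He^{-\lambda_1t}\|g\|
\end{equation}
for all $t\ge0$ and all bounded continuous $g$.
\end{enumerate}

\begin{remark}
In \cite{CMS} it is also assumed that $\Theta_0$ vanishes at infinity, and
that three further conditions HP3)--HP5) hold (strong continuity and
irreducibility, smoothing, and non-escape of the traits). We use none of
these.
\end{remark}

The results are stated in Section~\ref{sec:results}, and the basic
integral equation is derived in Section~\ref{sec:equation}.
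Section~\ref{sec:survival} proves the survival estimate,
Section~\ref{sec:yaglom} the convergence in law, and
Section~\ref{sec:moments} the convergence of the conditional moments.
Section~\ref{sec:complements}, which is not needed for the main theorems,
recovers two other critical statements of \cite{CMS}.

\section{Main results}\label{sec:results}

Assumptions (HV), HP1) and HP2) are in force throughout.

\subsection{First consequences of the hypotheses}

The total variation of the finite signed measure
$P_t(x,\cdot)-\Theta_0(x)\mu_0$ can be computed on bounded continuous
functions. Hence \eqref{gap} holds for all $g\in\MB$. Letting
$s\to\infty$ in $P_sP_tg=P_{s+t}g$ gives $\Pi P_t=\Pi$, that is,
$\mu_0P_t=\mu_0$. Moreover
\[
K:=\sup_{t\ge0}\|P_t1\|\in[1,\infty).
\]
We set
\[
A=\mu_0(1),\qquad B=\mu_0(b\Theta_0^2),\qquad \nu=\mu_0/A .
\]
Since $b$ is positive on some open set, $B>0$ and $\mu_0(b\Theta_0)>0$.
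Finally, $N_t$ is dominated by a Yule process of rate $b^*$, whose
marginals are geometric. Thus there is no explosion, and
\begin{equation}\label{yule}
\sup_{s\le t}\,\sup_{x}\ \Ex(N_s^n)<\infty\qquad(t\ge0,\ n\ge1).
\end{equation}

\subsection{Survival probability and Yaglom limit}

\begin{theorem}\label{the:survival}
There is a constant $C$ such that, for all $t\ge0$,
\[
\sup_{x\in\RR}\Big|(1+t)\,\Px(N_t>0)-\frac{\Theta_0(x)}{B}\Big|
\le C\,\frac{\log(2+t)}{1+t}.
\]
In particular, $(1+t)\,\Px(N_t>0)\to\Theta_0(x)/B$.
\end{theorem}

Let $\xi$ be an exponential random variable of mean $1$, and put
$T=T(t)=AB(1+t)$.

\begin{theorem}\label{the:yaglom}
Let $x\in\RR$ and $f\in\MB$. Under $\Px(\,\cdot\mid N_t>0)$, the following
hold as $t\to\infty$.
\begin{enumerate}[(1)]
\item The pair $T^{-1}(\langle Z_t,f\rangle,N_t)$ converges in law to
$(\nu(f)\xi,\xi)$. The random measure $Z_t/T$ converges in law in
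$M_F(\RR)$ to $\xi\nu$, whose distribution is
$\int_0^\infty e^{-z}\delta_{z\nu}\,dz$.
\item The ratio $\langle Z_t,f\rangle/N_t$ converges in probability to
$\nu(f)$.
\item If $\nu(f)\ne0$, then
\[
\Upsilon_t=\frac{1}{\nu(f)\sqrt{AB}}\;
\frac{\langle Z_t,f\rangle/(1+t)-\nu(f)AB/2}{\sqrt{N_t/(1+t)}}
\]
converges in law to $\xi^{1/2}-\frac12\xi^{-1/2}$.
\item For every $n\ge1$, the $n$-th moment of $\langle Z_t,f\rangle/T$
converges to $n!\,\nu(f)^n$.
\end{enumerate}
\end{theorem}

Theorem~\ref{the:survival} and part (4) form Theorem 3.5 of \cite{CMS}.
Parts (1)--(3) are its Theorem 3.6, stated there for continuous $f$.

\section{Equation for the generating functional}\label{sec:equation}

For a Borel function $g:\RR\to[0,1]$, define
\[
S_tg(x)=\Ex\Big(1-\prod_{i\in\mathcal V_t}\big(1-g(X^i_t)\big)\Big)\in[0,1],
\]
an empty product being $1$. Then $u_t=S_t1$, and the branching property
gives $S_{t+s}=S_tS_s$.

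\begin{lemma}\label{lem:S}
For Borel functions $g,\tilde g:\RR\to[0,1]$ and $t\ge0$,
\begin{gather}
\|S_tg-S_t\tilde g\|\le K\|g-\tilde g\|,\label{eq:lip}\\
S_tg=P_tg-\int_0^tP_{t-s}\big(b\,(S_sg)^2\big)\,ds.\label{eq:S}
\end{gather}
\end{lemma}

\begin{proof}
For numbers in $[0,1]$ we have
$|\prod y_i-\prod\tilde y_i|\le\sum|y_i-\tilde y_i|$. Together with
\eqref{FK}, this proves \eqref{eq:lip}.

Let $Q_tf(x)=\EE_x\big(e^{-\int_0^t(b+d)(X_s)ds}f(X_t)\big)$, $w_t=S_tg$
and $k_t=b\,(2w_t-w_t^2)$. We denote convolution in time by $*$, so that
$(Q*k)_t=\int_0^tQ_sk_{t-s}\,ds$. Decompose according to the first birth
or death. A death contributes $0$, and a birth at time $s$ contributes
$1-(1-w_{t-s})^2$. Hence
\[
w=Qg+Q*k .
\]
Now multiply the identity
$e^{2\int_0^tb(X_v)dv}-1=\int_0^t2b(X_s)e^{2\int_0^sb(X_v)dv}ds$ by
$e^{-\int_0^t(b+d)(X_v)dv}f(X_t)$ and take expectations. The Markov
property at time $s$ gives $P-Q=P*(2bQ)$. All integrands are bounded on
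bounded time intervals, so Fubini's theorem yields
\[
P*(2bw)=(P-Q)g+(P-Q)*k=Pg+P*k-w .
\]
Since $2bw-k=bw^2$, this is \eqref{eq:S}.
\end{proof}

\section{The survival probability: proof of Theorem \ref{the:survival}}
\label{sec:survival}

Set
\[
r(t)=\mu_0(u_t),\qquad a(t)=\mu_0(bu_t^2),\qquad \Psi_t=u_t-r(t)\Theta_0 .
\]
Since $\Ex\langle Z_t,\Theta_0\rangle=\Theta_0(x)>0$, we have $u_t>0$ and
$r(t)>0$. Extinction is permanent, so $u_t$ and $a(t)$ are nonincreasing
in $t$. Equation \eqref{eq:S} and the invariance of $\mu_0$ give
\begin{equation}\label{eq:r}
u_{t+s}=S_su_t\le P_su_t,\qquad r(t)=A-\int_0^ta(s)\,ds .
\end{equation}
In particular $1/r$ is locally absolutely continuous, and $(1/r)'=a/r^2$
almost everywhere.

\subsection{A Nash-type inequality}

\begin{proposition}\label{pro:nash}
For all $t\ge0$, we have $r(t)^2\le C\,a(t)$ and $\|u_t\|\le C/(1+t)$.
\end{proposition}

\begin{proof}
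Fix $t\ge0$ and $s>0$, and let $D=P_su_t-u_{t+s}$. By \eqref{eq:r} and the
monotonicity of $a$,
\[
D\ge0,\qquad \mu_0(D)=r(t)-r(t+s)\le s\,a(t).
\]
By \eqref{gap} and the monotonicity of $u$,
\[
r(t)\Theta_0-He^{-\lambda_1s}\le P_su_t=u_{t+s}+D\le u_t+D .
\]
Multiply by $b$ and integrate against $\mu_0$. The Cauchy--Schwarz
inequality gives $\mu_0(bu_t)\le\sqrt{\mu_0(b)a(t)}$, and
$e^{-\lambda_1s}\le1/(\lambda_1s)$. Therefore
\[
\mu_0(b\Theta_0)\,r(t)\le\sqrt{\mu_0(b)\,a(t)}+b^*s\,a(t)
+\frac{H\mu_0(b)}{\lambda_1s}.
\]
Taking the infimum over $s>0$, we obtain $r(t)\le C\sqrt{a(t)}$.

It follows that $(1/r)'\ge c$, hence $r(t)\le C/(1+t)$. Finally, by
\eqref{eq:r} and \eqref{gap},
\[
u_{2t}\le P_tu_t\le r(t)\|\Theta_0\|+He^{-\lambda_1t}\le \frac{C}{1+t}.
\qedhere
\]
\end{proof}

\subsection{A linear equation for $1/r$}

Apply $\mathrm{Id}-\Pi$ to \eqref{eq:S} with $g=1$. As $\Pi P_t=\Pi$, we
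get
\[
\Psi_t=(P_t-\Pi)1-\int_0^t(P_{t-s}-\Pi)(bu_s^2)\,ds .
\]
Using \eqref{gap}, Proposition~\ref{pro:nash} and
$1+t\le(1+s)(1+t-s)$, we deduce
\begin{equation}\label{eq:Psi}
\|\Psi_t\|\le He^{-\lambda_1t}
+C\int_0^t\frac{e^{-\lambda_1(t-s)}}{(1+s)^2}\,ds\le\frac{C}{(1+t)^2}.
\end{equation}
The nonnegative function $u_t+r(t)\Theta_0$ has $\mu_0$-integral $2r(t)$.
Hence
\[
|a(t)-Br(t)^2|=\big|\mu_0\big(b\,\Psi_t\,(u_t+r(t)\Theta_0)\big)\big|
\le2b^*\|\Psi_t\|\,r(t).
\]
We may thus write $a=Br^2+\varepsilon r$, where
$|\varepsilon(t)|\le C/(1+t)^2$. Then $1/r$ solves the linear equation
$(1/r)'=B+\varepsilon\cdot(1/r)$, so that
\[
\frac1{r(t)}=\frac1A\,e^{\int_0^t\varepsilon(v)dv}
+B\int_0^te^{\int_s^t\varepsilon(v)dv}\,ds .
\]
Since $|\int_s^t\varepsilon(v)dv|\le C/(1+s)$, the exponential under the
integral is $1+O(1/(1+s))$, uniformly in $t\ge s$. Consequently
\[
\Big|\frac1{r(t)}-B(1+t)\Big|\le C\log(2+t).
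\]
To conclude, write
\[
(1+t)u_t-\frac{\Theta_0}{B}
=\frac{r(t)}{B}\Big(B(1+t)-\frac1{r(t)}\Big)\Theta_0+(1+t)\Psi_t ,
\]
and use $r(t)\le C/(1+t)$ and \eqref{eq:Psi}. This proves
Theorem~\ref{the:survival}. \qed

\section{Convergence in law: proof of Theorem \ref{the:yaglom} (1)--(3)}
\label{sec:yaglom}

After a time much shorter than $t$, an initial datum of size $1/t$ is
close to a multiple of $\Theta_0$. It is therefore close to a survival
probability, whose later evolution is known from
Theorem~\ref{the:survival}.

\begin{proposition}\label{pro:laplace}
Let $f\in\MB$ be nonnegative with $\nu(f)>0$. For every $x$,
\[
\lim_{t\to\infty}\Ex\big(e^{-\langle Z_t,f\rangle/T}\mid N_t>0\big)
=\frac1{1+\nu(f)}=\EE\big(e^{-\nu(f)\xi}\big).
\]
\end{proposition}

\begin{proof}
For $t\ge1$, let $g=1-e^{-f/T}=f/T+O(t^{-2})$, $\tau=\sqrt t$ and
$\sigma=t/\nu(f)$. By \eqref{eq:lip} with $\tilde g=0$, we have
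$\sup_s\|S_sg\|=O(1/t)$. Applying successively \eqref{eq:S}, \eqref{gap}
and Theorem~\ref{the:survival}, we find
\[
S_\tau g=P_\tau g+O(\tau/t^2)=\frac{\nu(f)}{Bt}\,\Theta_0+o(1/t)
=u_\sigma+o(1/t).
\]
Now apply $S_{t-\tau}$. By \eqref{eq:lip}, the semigroup property and
Theorem~\ref{the:survival} again,
\[
S_tg=u_{t-\tau+\sigma}+o(1/t)
=\frac{\Theta_0}{Bt}\,\frac{\nu(f)}{1+\nu(f)}+o(1/t).
\]
On the other hand,
$S_tg(x)=u_t(x)\,\Ex(1-e^{-\langle Z_t,f\rangle/T}\mid N_t>0)$, and
$u_t(x)\sim\Theta_0(x)/(Bt)$.
\end{proof}

Let now $f\in\MB$ be arbitrary, and put $m=\|f\|+1$.
Proposition~\ref{pro:laplace} applies to $\alpha(f+m)+\beta$ for all
$\alpha,\beta\ge0$ not both zero. By the continuity theorem for Laplace
transforms on $\RR_+^2$, the pair $T^{-1}(\langle Z_t,f+m\rangle,N_t)$
converges in conditional law to $((\nu(f)+m)\xi,\xi)$. Subtracting $m$
times the second coordinate from the first gives the first assertion of
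(1).

As $\xi>0$ almost surely, (2) and (3) follow from the continuous mapping
theorem. Indeed, if $(y,z)=T^{-1}(\langle Z_t,f\rangle,N_t)$, then
\[
\frac{\langle Z_t,f\rangle}{N_t}=\frac yz,\qquad
\Upsilon_t=\frac{y/\nu(f)-1/2}{\sqrt z}.
\]

Finally, apply (2) to a countable family of bounded continuous functions
that determines weak convergence of probability measures. This shows that
$Z_t/N_t\to\nu$ in conditional probability. By Slutsky's lemma,
$Z_t/T=(N_t/T)(Z_t/N_t)$ converges in conditional law to $\xi\nu$, which
completes (1). \qed

\section{The moments: proof of Theorem \ref{the:yaglom} (4)}
\label{sec:moments}

Only an upper bound is needed. For $f\in\MB$, let $M_n^f(t)$ be the
function $x\mapsto\Ex(\langle Z_t,f\rangle^n)/n!$.

\begin{lemma}\label{lem:moments}
For all $f\in\MB$, $n\ge1$ and $t\ge0$,
\begin{gather}
M^f_n(t)=\frac{P_t(f^n)}{n!}+\sum_{k=1}^{n-1}\int_0^t
P_{t-s}\big(b\,M^f_k(s)M^f_{n-k}(s)\big)\,ds,\label{eq:rec}\\
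\|M^f_n(t)\|\le\|f\|^nK^n(1+Kb^*t)^{n-1}.\label{eq:bound}
\end{gather}
\end{lemma}

\begin{proof}
Let first $f\ge0$. By Taylor's formula and \eqref{yule}, as
$\theta\downarrow0$,
\[
S_s(1-e^{-\theta f})=\sum_{j=1}^n(-1)^{j-1}\theta^jM^f_j(s)+O(\theta^{n+1}),
\]
uniformly in $s\le t$. Comparing the coefficients of $\theta^n$ in
\eqref{eq:S} gives \eqref{eq:rec}. For general $f$, the two sides of
\eqref{eq:rec} written for $f+m$ are polynomials in $m$. They agree for
$m\ge\|f\|$, hence also for $m=0$.

For \eqref{eq:bound} we may assume $\|f\|\le1$. The case $n=1$ is clear,
and for $n\ge2$ induction gives
\[
\|M^f_n(t)\|\le K+(n-1)Kb^*K^n\int_0^t(1+Kb^*s)^{n-2}ds
=K-K^n+K^n(1+Kb^*t)^{n-1}.
\]
We conclude since $K\ge1$.
\end{proof}

Fix $x$. By \eqref{eq:bound} with $f=1$ and Theorem~\ref{the:survival},
$\Ex((N_t/T)^n\mid N_t>0)$ stays bounded as $t\to\infty$, for every $n$.
Since $|\langle Z_t,f\rangle|\le\|f\|N_t$, every power of
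$\langle Z_t,f\rangle/T$ is uniformly integrable under the conditional
laws. Part (4) now follows from part (1) and $\EE(\xi^n)=n!$. \qed

\section{Complements: rate for the moments and $Q$-process}
\label{sec:complements}

We end with the rate of convergence in \cite[Proposition 3.3]{CMS} and the
critical case of \cite[Theorem 3.12]{CMS}. The arguments are essentially
those of that article; see also \cite{GHK} for the induction on moments.

\begin{proposition}
For $f\in\MB$ and $n\ge1$, uniformly in $x$,
\[
\frac{\Ex(\langle Z_t,f\rangle^n)}{(1+t)^{n-1}}
=n!\,\Theta_0(x)\,\mu_0(f)^nB^{n-1}+O\Big(\frac1{1+t}\Big).
\]
\end{proposition}

\begin{proof}
Let $\delta_1(t)=e^{-\lambda_1t}$, and $\delta_n(t)=(1+t)^{n-2}$ for
$n\ge2$. It suffices to show
\[
M_n^f(t)=\Theta_0\,\mu_0(f)^n(Bt)^{n-1}+O(\delta_n(t)).
\]
For $n=1$ this is \eqref{gap}. If it holds at all orders below $n$, each
of the $n-1$ products $M^f_k(s)M^f_{n-k}(s)$ in \eqref{eq:rec} equals
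$\Theta_0^2\,\mu_0(f)^n(Bs)^{n-2}+O(\delta_{n-1}(s))$. Insert
$P_{t-s}(b\Theta_0^2)=B\Theta_0+O(e^{-\lambda_1(t-s)})$ and integrate. The
leading terms add up to $\Theta_0\,\mu_0(f)^n(Bt)^{n-1}$, and all other
terms are $O(\delta_n(t))$.
\end{proof}

\begin{proposition}
Let $s>0$, and let $Y$ be bounded and measurable with respect to the
history $\mathcal F_s$ of the population up to time $s$. Then
\[
\lim_{t\to\infty}\Ex(Y\mid N_t>0)
=\Ex\Big(Y\,\frac{\langle Z_s,\Theta_0\rangle}{\Theta_0(x)}\Big).
\]
\end{proposition}

\begin{proof}
By the branching property,
$\Px(N_t>0\mid\mathcal F_s)=1-\prod_{i\in\mathcal V_s}(1-u_{t-s}(X_s^i))$.
By Theorem~\ref{the:survival}, $t$ times this quantity tends to
$\langle Z_s,\Theta_0\rangle/B$, and is at most $CN_s$ for $t\ge2s$. We
conclude by dominated convergence and $t\,u_t(x)\to\Theta_0(x)/B$.
\end{proof}

\end{document}
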